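# A short proof of the clade-shape theorems for the critical beta-splitting tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandenberger, Chin and Mossel recently estimated the size of the smallest missing clade shape, the size of the largest repeated clade shape, and the number of distinct clade shapes in the critical beta-splitting tree. We prove all three of their theorems, for ordered and unordered shapes, directly from the definition of the model. The tools are a telescoping sum and Chebyshev's inequality. Neither Huffman codes nor the asymptotics of the harmonic descent chain are needed. The argument also improves the lower bound for the largest repeated shape.

## 1. Introduction

All trees are rooted and binary, and the *size* of a tree is its number of leaves. Let $h_m=\sum_{j=1}^m 1/j$ and
$$
q_m(i)=\frac{m}{2h_{m-1}\,i(m-i)},\qquad 1\le i<m .
$$
Aldous's critical beta-splitting tree $\mathcal T_n$ [1] is defined recursively. The tree $\mathcal T_1$ is a leaf. For $n\ge2$, choose $i$ with probability $q_n(i)$, and give the root independent copies of $\mathcal T_i$ and $\mathcal T_{n-i}$ as its left and right subtrees.

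A *clade* is a vertex together with all its descendants. Its *shape* is its isomorphism class, either as an ordered tree or as an unordered tree. We treat both conventions at once. Put
$$
\alpha=1+\sum_{t\ge1}\frac{\log_2 h_{2^t-1}}{2^t}=1.637\ldots,
\qquad
a=\begin{cases}\alpha&\text{for ordered shapes,}\\ \alpha-1&\text{for unordered shapes.}\end{cases}
$$

Aldous and Janson [2, Open Problem 7] asked about three quantities:

- $S_n$, the smallest size of a shape that does not occur as a clade of $\mathcal T_n$;
- $R_n$, the largest size of a shape that occurs at least twice;
- $K_n$, the number of distinct shapes that occur.

We write "whp" for "with probability tending to 1 as $n\to\infty$".

**Theorem 1.** *For both ordered and unordered shapes, whp:*

**(a)** $\displaystyle S_n=(1+o(1))\frac{\log n}{\log\log\log n}$;

**(b)** $\displaystyle (1-o(1))\log_2 n\le R_n\le \Big(\frac2a+o(1)\Big)\log_2 n$;

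**(c)** $\displaystyle K_n=\Theta\Big(\frac{n\log\log n}{\log n}\Big)$.

### Previous results

Parts (a), (b) and (c) are the three main theorems of Brandenberger, Chin and Mossel [5], except that their lower constant in (b) is $1/\alpha\approx0.61$ rather than $1$. Theirs is the only proof we know. It rests on two groups of results.

1. **Extremal shapes.** They identify the most likely ordered shape by the Glassey–Karp theorem that Huffman trees minimize concave costs [10], and then estimate its probability. (Cleary, Fischer and St. John [7] prove the same extremal property by exchanging subtrees.) They also identify the least likely shapes.
2. **Clade counts.** They use the explicit limit of the occupation probabilities of the harmonic descent chain (see [3], and [14] for a recent refinement). They combine it with a variance bound, a monotonicity theorem and a short-range decay estimate from [4].

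Earlier, Seelbach Benkner, Lohrey and Wagner [13] bounded the expected number of distinct ordered shapes for general splitting rules. For this model, their bound for strongly balanced rules gives the upper estimate in (c) in expectation.

### What is new

We replace each group of results by a short calculation.

1. The bound on the largest shape probability, with the same exponent $\alpha$, follows by summing one midpoint inequality over the tree (Lemma 2). The extremal shapes, determined in [5] as intermediate steps, are not needed, and we do not determine them.
2. All the clade counts follow from a second telescoping sum, whose value is exactly $n$ (Lemma 4). No recurrence is analysed.

The proof of Theorem 1 uses no result from the literature. An addendum (Section 6) shows that $R_n/\log_2 n$ in fact converges in probability.

Several ingredients are borrowed. The product formula (2), the relevance of concavity, the use of the comb, and the outline of the deductions in Section 5 are from [5]. The series in Lemma 2 occurs in the solution of the halving recurrence by Hwang, Janson and Tsai [11]. The sum in (4) is, up to a factor $-m$, the generator of the harmonic descent chain [3] applied to a test function. Part (b) uses the standard birthday calculation, and part (c) uses the standard cut-point argument [8, 9, 12].

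## 2. Three elementary facts

Sums and products indexed by $v$ run over the internal vertices of a tree. A tree of size $k$ has $k-1$ of these. We write $s_v$ for the size of the clade at $v$, and $\ell_v,r_v$ for the sizes of its left and right subtrees.

**Telescoping.** For any function $\psi$ and any tree of size $k$,
$$
\sum_v\big[\psi(s_v)-\psi(\ell_v)-\psi(r_v)\big]=\psi(k)-k\psi(1),\tag{1}
$$
because each internal vertex other than the root appears once with each sign.

**Counting.** There are at most $4^{k-1}$ ordered shapes of size $k$, since they are counted by a Catalan number. So there are at most $4^k$ shapes of size at most $k$. An unordered shape of size $k$ has at most $2^{k-1}$ orderings.

**Independence.** Let $N_k$ be the number of clades of size $k$ in $\mathcal T_n$. Starting from the root, reveal the splits of all clades of size greater than $k$. This determines $N_k$ and reveals nothing inside the clades of size $k$. Hence, given $N_k$, these clades are independent copies of $\mathcal T_k$.

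## 3. The probability of a shape

For a shape $T$ of size $k$, let $p(T)$ be the probability that $\mathcal T_k$ has shape $T$. Let $p_{\min}(k)$ and $p_{\max}(k)$ be the smallest and largest of these probabilities.

**Lemma 2.** *For both ordered and unordered shapes,*
$$
p_{\min}(k)=e^{-(1+o(1))k\log\log k}\quad(k\to\infty),
\qquad\qquad
p_{\max}(k)\le 8k^2\,2^{-ak}.
$$

*Proof.* For an ordered shape $T$, the factors $s_v/(\ell_vr_v)$ telescope, so
$$
p(T)=\prod_v\frac{s_v}{2h_{s_v-1}\,\ell_vr_v}=\frac{k}{2^{k-1}}\prod_v\frac1{h_{s_v-1}}.\tag{2}
$$
Thus every shape, ordered or not, has probability at least $(2h_k)^{-k}$. Consider the comb, in which every split cuts off one leaf. Its internal vertices have sizes $2,\dots,k$, so all its orderings together have probability at most $k/(h_1\cdots h_{k-1})$. Since $h_j\sim\log j$, both bounds are $e^{-(1+o(1))k\log\log k}$. This proves the first claim.

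For the second, let $g(m)=\log_2h_{m-1}$ for $m\ge2$. Then $0\le g(m)\le\log_2m$. Also $g$ is concave, because its increments $\log_2\big(1+\frac1{mh_{m-1}}\big)$ decrease. Define
$$
\psi(m)=\sum_{t\ge1}2^{-t}g(2^tm).
$$
Then $\psi(1)=\alpha-1$ and $\psi(k)\le2+\log_2k$. Concavity, applied term by term, gives
$$
\psi(i)+\psi(j)\le\sum_{t\ge1}2^{1-t}g\big(2^{t-1}(i+j)\big)=g(i+j)+\psi(i+j).\tag{3}
$$
Take $(i,j)=(\ell_v,r_v)$ and sum over $v$. By (1),
$$
\sum_v g(s_v)\ \ge\ k\psi(1)-\psi(k)\ \ge\ (\alpha-1)k-2-\log_2k .
$$
Now (2) gives $p(T)\le8k^22^{-\alpha k}$ for ordered shapes. Summing over the orderings of an unordered shape costs a factor of at most $2^k$. ∎

Equality holds in (3) when $i=j$. So perfectly balanced trees attain the exponent $\alpha$, which explains the choice of $\psi$.

## 4. The number of clades

A sum over the splits of $\mathcal T_n$ is close to the sum of its conditional means.

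**Lemma 3.** *Suppose $0\le y(i,j)\le b$ for all $i,j\ge1$, and put $\bar y(m)=\sum_{i=1}^{m-1}q_m(i)\,y(i,m-i)$. Then in $\mathcal T_n$,*
$$
\mathbb P\Big(\Big|\sum_v y(\ell_v,r_v)-\sum_v\bar y(s_v)\Big|\ge n^{2/3}\Big)\le b^2n^{-1/3}.
$$

*Proof.* Reveal the $n-1$ splits one at a time, in depth-first order. When $v$ is reached, $s_v$ is known and $\ell_v$ has conditional law $q_{s_v}$. So the successive terms $y(\ell_v,r_v)-\bar y(s_v)$ have conditional mean zero, and are therefore uncorrelated. Each has absolute value at most $b$, so their sum has variance at most $nb^2$. Apply Chebyshev's inequality. ∎

We count the large clades of $\mathcal T_n$ with weights. Let
$$
W_k=\sum_{v:\ s_v>k}\frac1{h_{s_v-1}} .
$$

**Lemma 4.** *Let $k=k(n)$ be an integer with $2\le k\le n^{o(1)}$. Then whp*
$$
\frac n{7k}\le W_k\le\frac{6n}{k}
\qquad\text{and}\qquad
N_k\ge\frac n{15k^2}.
$$

*Proof.* Let $f$ equal $0$ on $[0,k]$, equal $1$ on $[2k,\infty)$, and be linear with slope $1/k$ in between. Put
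$$
y(i,j)=i\big(f(i+j)-f(i)\big)+j\big(f(i+j)-f(j)\big).
$$
The first term vanishes when $i\ge2k$, and the second when $j\ge 2k$, so $0\le y\le4k$. For $n\ge2k$, identity (1) applied to the function $mf(m)$ gives
$$
\sum_v y(\ell_v,r_v)=n .
$$
By Lemma 3, whp $\sum_v\bar y(s_v)$ is within $n^{2/3}$ of $n$.

Next we estimate $\bar y$. The symmetry $q_m(i)=q_m(m-i)$ gives
$$
h_{m-1}\,\bar y(m)=\sum_{i=1}^{m-1}\frac{m}{m-i}\big(f(m)-f(i)\big).\tag{4}
$$
The terms are nonnegative, and they vanish if $m\le k$ or $i\ge2k$. A term with $i<2k$ equals
$$
\big(f(m)-f(i)\big)+i\,\frac{f(m)-f(i)}{m-i}\ \le\ 1+2k\cdot\frac1k\ =\ 3 .
$$
So (4) is zero for $m\le k$, and is always at most $6k$. For $m>2k$ it is at least $k$, because each term with $i\le k$ is at least $1$. Therefore
$$
kW_{2k}\le\sum_v\bar y(s_v)\le6kW_k .
$$

It follows that whp $W_k\ge n/(7k)$ and $W_{2k}\le2n/k$. The argument so far is also valid for $k=1$. We may therefore use the last bound with $\lfloor k/2\rfloor\ge k/3$ in place of $k$, and obtain $W_k\le W_{2\lfloor k/2\rfloor}\le6n/k$ whp.

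Finally, apply Lemma 3 to $y(i,j)=\mathbf 1[i=k]$, whose sum counts the left children of size $k$. For $m>k$ we have $\bar y(m)=q_m(k)\ge1/(2kh_{m-1})$. So whp
$$
N_k\ \ge\ \frac{W_k}{2k}-n^{2/3}\ \ge\ \frac n{15k^2}.\qquad∎
$$

## 5. Proof of Theorem 1

Fix $\varepsilon\in(0,1)$.

### (a) The smallest missing shape

Let $k_0=\log n/\log\log\log n$. If $k\sim ck_0$ for a constant $c>0$, then $k\log\log k\sim c\log n$. Lemma 2 then gives $p_{\min}(k)=n^{-c+o(1)}$.

For $k=\lceil(1+\varepsilon)k_0\rceil$, the expected number of copies of a least likely shape of size $k$ is at most $np_{\min}(k)\to0$. Hence $S_n\le k$ whp.

For $k=\lfloor(1-\varepsilon)k_0\rfloor$, Lemma 4 gives $N_k\ge n^{1-o(1)}$ whp. Given such a value of $N_k$, the probability that some shape of size $k$ is missing is at most
$$
4^k\exp\big(-N_k\,p_{\min}(k)\big)\le n^{o(1)}\exp\big(-n^{\varepsilon-o(1)}\big)\to0 .
$$
Every smaller shape is a clade of some shape of size $k$. Hence $S_n>k$ whp.

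### (b) The largest repeated shape

Let $Q_k=\sum_Tp(T)^2$, summed over the shapes of size $k$. By Cauchy–Schwarz and Lemma 2,
$$
4^{-k}\le Q_k\le p_{\max}(k)\le8k^22^{-ak}.\tag{5}
$$
Let $X_k$ be the number of pairs of clades of size $k$ that have the same shape. Given $N_k=N$, its mean is $\lambda=\binom N2Q_k\le n^2Q_k$. With $x=(2+\varepsilon)a^{-1}\log_2n$, we get the upper bound:
$$
\mathbb P(R_n\ge x)\le n^2\sum_{k\ge x}Q_k=O\big(n^{-\varepsilon}\log^2n\big)\to0 .
$$

For the lower bound we estimate the variance of $X_k$ given $N_k=N$. Disjoint pairs of clades match independently. Two pairs sharing exactly one clade both match with probability $\sum_Tp(T)^3\le Q_k^{3/2}$, and there are $N(N-1)(N-2)$ ordered choices of two such pairs. So the variance is at most
$$
\lambda+N(N-1)(N-2)\,Q_k^{3/2}\le\lambda+(2\lambda)^{3/2}.
$$
By Chebyshev's inequality, for $N\ge2$,
$$
\mathbb P(X_k=0\mid N_k=N)\le\lambda^{-1}+3\lambda^{-1/2}.\tag{6}
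$$
Take $k=\lfloor(1-\varepsilon)\log_2n\rfloor$. By Lemma 4 and (5), whp $\lambda\ge n^{2-o(1)}4^{-k}\ge n^{2\varepsilon-o(1)}$. Hence $R_n\ge k$ whp.

### (c) The number of distinct shapes

Let $B_k$ be the number of clades of size greater than $k$. For $k\ge2$,
$$
h_kW_k\ \le\ B_k\ \le\ h_{k^2}W_k+h_nW_{k^2}.
$$
The left inequality holds because every weight in $W_k$ is at most $1/h_k$. The right one holds because a clade of size at most $k^2$ has weight at least $1/h_{k^2}$, and every weight is at least $1/h_n$.

Take $k=\lceil3a^{-1}\log_2n\rceil$. By (b), whp all clades of size greater than $k$ have different shapes. By Lemma 4, whp
$$
K_n\ge B_k\ge\frac{nh_k}{7k}=\Omega\Big(\frac{n\log\log n}{\log n}\Big).
$$

Now take $k=\lfloor\frac13\log_2n\rfloor$. There are at most $4^k\le n^{2/3}$ shapes of size at most $k$. By Lemma 4 applied to $k$ and to $k^2$, whp
$$
K_n\le n^{2/3}+B_k\le n^{2/3}+\frac{6nh_{k^2}}k+\frac{6nh_n}{k^2}=O\Big(\frac{n\log\log n}{\log n}\Big).
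$$
This completes the proof of Theorem 1. ∎

## 6. Addendum: a limit for the largest repeated shape

This section is not needed for Theorem 1. It uses the de Bruijn–Erdős extension of Fekete's lemma [6]:

> Let $\varphi\ge0$ be nondecreasing with $\sum_m\varphi(m)/m^2<\infty$. If a real sequence satisfies $x_{i+j}\le x_i+x_j+\varphi(i+j)$ for all $i,j\ge1$, then $x_k/k$ has a limit in $[-\infty,\infty)$.

**Proposition 5.** *In each of the ordered and unordered cases, the limit $\theta=-\lim_k k^{-1}\log_2Q_k$ exists and lies in $[a,2]$. Moreover, $R_n/\log_2n\to2/\theta$ in probability.*

*Proof.* Join shapes $T,T'$ of sizes $i,j$ under a new root, and put $m=i+j$. The resulting shape has probability at least $q_m(i)p(T)p(T')$, and it arises from at most two pairs $(T,T')$. Since $q_m(i)\ge2/m^2$,
$$
Q_m\ge\tfrac12q_m(i)^2Q_iQ_j\ge m^{-4}Q_iQ_j .
$$
So the quoted lemma applies to $x_k=-\log_2Q_k$ with $\varphi(m)=4\log_2m$. Thus $\theta$ exists, and $a\le\theta\le2$ by (5).

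Now repeat the proof of (b) using $Q_k=2^{-(\theta+o(1))k}$. For $x=(2+\varepsilon)\theta^{-1}\log_2n$ we have $n^2\sum_{k\ge x}Q_k\to0$, so $R_n<x$ whp. For $k=\lfloor(2-\varepsilon)\theta^{-1}\log_2n\rfloor$ we have $\lambda\ge n^{\varepsilon-o(1)}$ whp, so $R_n\ge k$ whp by (6). ∎
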